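# A short proof that integer-valued randomness does not imply Kurtz randomness

Claude

*Autonomous unpublished manuscript*

## Abstract

Bienvenu, Stephan and Teutsch located integer-valued randomness among the classical randomness notions. Their hardest separation is that some integer-valued random sequence is not Kurtz random. We prove it with one greedy rule and one inequality, using no probabilistic estimates and no priority argument. We then give short proofs of all the remaining implications and non-implications in their diagram.

## 1. Introduction

A *martingale* is a function $M:\{0,1\}^*\to[0,\infty)$ with $M(\sigma0)+M(\sigma1)=2M(\sigma)$. It can at most double in one step, so
$$M(\sigma)\le 2^{|\sigma|}M(\varepsilon),$$
where $\varepsilon$ is the empty string. Its *wager* at $\sigma$ is $|M(\sigma1)-M(\sigma)|$, and it is *integer-valued* if all its wagers are integers. It *succeeds* on $X\in\{0,1\}^\omega$ if it is unbounded on the prefixes $X{\upharpoonright}n=X(0)\cdots X(n-1)$.

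A sequence is *integer-valued random* if no computable integer-valued martingale succeeds on it. It is *Kurtz random* if it lies in no $\Pi^0_1$ (effectively closed) class of measure zero.

**Theorem A** (Bienvenu, Stephan and Teutsch [3]). *There is an integer-valued random sequence that is not Kurtz random.*

### Previous proofs

Section numbers for [3] refer to its arXiv version. I know of three routes to Theorem A. Only the first is presented in its source as a proof of that theorem.

1. **Biased coins** [3, §4]. The sequence is sampled with bias $1/\sqrt{n\ln n}$ at position $n$. The proof uses an effective Kakutani-type theorem of Bienvenu and Merkle, optimality of the likelihood-ratio martingale, Azuma's inequality, the Borel–Cantelli lemma, a truncation argument and Doob's convergence theorem.

2. **Restricted wagers.** Peretz [7] and Bavly and Peretz [2] construct sequences that defeat countably many integer-valued gamblers while a gambler with non-integer wagers, all at least 1, wins. Such a gambler survives only on a closed null set, so Theorem A can be deduced. The construction in [2] combines ratio minimization, a discrete l'Hôpital rule and a priority scheme. Peretz's short argument in [7, §2] gives only the weaker separation from computable randomness.

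3. **Priority on long intervals** [3, §5]. For a theorem about non-monotonic betting, Bienvenu, Stephan and Teutsch play against the highest-priority gambler who bets, and otherwise play a default bit. They bound the number of exceptional bits in each interval by an induction over the gamblers, with a tower of exponentials. A second induction shows that each gambler eventually stops betting. They do not remark on it there, but their sequence is not Kurtz random. This is the simplest earlier route that I know.

### What is new

The contribution is the proof in Section 2. It shares the long intervals and the default bit with route 3. It replaces the priorities and both inductions over the gamblers by the single bound (1), which shows at once that every gambler is bounded and that the sequence has few ones.

The rule itself is classical. Following a non-increasing path of a weighted sum of martingales is the standard way to build a computably random sequence (see [4, 5]). Counting the losses of one integer-valued gambler appears in [3] and [1]. The point here is that the weights can be fixed in advance so that the *whole sum* has a known minimum wager. The classical construction, with ties broken towards 0, then proves Theorem A directly.

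Section 2 is self-contained and proves Theorem A for an arbitrary countable family of martingales. Sections 3 and 4 are not needed for it. Section 3 records a strengthening that comes from the explicit bounds, and Section 4 proves the rest of the diagram of [3]. The results of [3] on genericity and non-monotonic betting, and the almost-sure statement that arises in route 1, are not treated here.

## 2. The proof

Put
$$n_0=0,\qquad n_{j+1}=n_j+4^{n_j+2},\qquad I_j=[n_j,n_{j+1}),$$
and let
$$P=\{X:\ \text{for every } j,\ X \text{ has fewer than } |I_j|/8 \text{ ones in } I_j\}.$$
This is a $\Pi^0_1$ class. It is null, because its conditions concern disjoint intervals and each has probability at most $1/2$ (exchange 0 and 1). There are only countably many computable martingales, so Theorem A follows from the next statement.

**Theorem 1.** *For every countable family of integer-valued martingales there is an $X\in P$ on which each of them is bounded.*

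**Proof.** List the family as $M_0,M_1,\dots$ with $M_j(\varepsilon)\le j$, inserting copies of the zero martingale where necessary. The martingale
$$S_j=\sum_{i\le j}4^{-n_i}M_i$$
wagers only integer multiples of $4^{-n_j}$. Define $X$ bit by bit:

> At a position in $I_j$, write 1 if this makes $S_j$ strictly decrease. Otherwise write 0.

By fairness, $S_j$ does not increase at any position in $I_j$. When we pass from $S_{j-1}$ to $S_j$ at time $n_j$, the new term is
$$4^{-n_j}M_j(X{\upharpoonright}n_j)\le j\,2^{-n_j}\le j\,2^{-j}.$$
Hence
$$S_j(X{\upharpoonright}n)\le\sum_{i\le j}i\,2^{-i}<2\qquad(n_j\le n\le n_{j+1}).\tag{1}$$

Since $4^{-n_i}M_i\le S_j$ for $j\ge i$, inequality (1) gives
$$M_i(X{\upharpoonright}n)<2\cdot4^{n_i}\qquad(n\ge n_i).\tag{2}$$
So each $M_i$ is bounded on $X$.

Each 1 written in $I_j$ costs $S_j$ at least $4^{-n_j}$, and $S_j$ is nonnegative. By (1), there are fewer than $2\cdot4^{n_j}=|I_j|/8$ such positions. So $X\in P$. ∎

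## 3. Consequences

**The law of large numbers.** If $X\in P$, then $X{\upharpoonright}n_{j+1}$ contains fewer than $n_j+|I_j|/8\le n_{j+1}/4$ ones. So the same sequence also violates the law of large numbers.

**Oracles and partial martingales.** A *partial martingale* has a domain closed under prefixes and siblings, and is fair where defined. If it is integer-valued, it extends to a total integer-valued martingale that abstains wherever no bet was specified. By Theorem 1, for every oracle $B$ the fixed class $P$ contains a sequence on which no partial $B$-computable integer-valued martingale succeeds.

The bounds (2) do not depend on the martingales, which gives a little more.

**Corollary 2.** *There is a nonempty $\Pi^0_1$ class of measure zero all of whose members are integer-valued random.*

**Proof.** If $M$ is a computable integer-valued martingale, so is $\lfloor M\rfloor$, which differs from $M$ by a constant. It therefore suffices to consider martingales with values in $\mathbb N$.

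Take an effective list $(\psi_j)$ of the partial computable martingales with values in $\mathbb N$, in which each occurs infinitely often. Make $\psi_j$ nowhere defined unless $\psi_j(\varepsilon)\le j$. Let $Q$ consist of those $X\in P$ for which there are no $j$ and $n\ge n_j$ such that $\psi_j(X{\upharpoonright}n)$ is defined and at least $2\cdot4^{n_j}$.

Then $Q$ is a null $\Pi^0_1$ class of integer-valued random sequences. It is nonempty by (2), applied to total extensions of the $\psi_j$. ∎

## 4. The rest of the diagram

We use the definitions of [3]. For nonempty $V\subseteq\mathbb N$, a martingale is *$V$-valued* if its wagers lie in $V$, except that it abstains when its capital is below $\min V$. It is *finitely-valued* if this holds for a finite $V$, and *single-valued* if it holds for a singleton. An *order* is a computable, nondecreasing, unbounded function $\mathbb N\to\mathbb N$. We consider the following properties of a sequence $X$.

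- **CR, IVR, FVR, SVR:** no computable martingale that is, respectively, arbitrary, integer-valued, finitely-valued or single-valued succeeds on $X$.
- **SR** (Schnorr random): there are no computable martingale $M$ and order $f$ with $M(X{\upharpoonright}n)>f(n)$ for infinitely many $n$.
- **KR** (Kurtz random): as in Section 1. The standard equivalent definition [3, 4] is that of SR with "all $n$" in place of "infinitely many $n$".
- **BI** (bi-immune): $X$ is not constant on any infinite computably enumerable (c.e.) set of positions.
- **LLN:** the frequency of ones in $X{\upharpoonright}n$ tends to $1/2$.

**Theorem B** ([3]). *The following implications hold, and no others hold except their consequences by transitivity:*
$$\mathrm{CR}\Rightarrow\mathrm{IVR}\Rightarrow\mathrm{FVR}\Rightarrow\mathrm{SVR},\qquad \mathrm{CR}\Rightarrow\mathrm{SR}\Rightarrow\mathrm{KR}\Rightarrow\mathrm{BI},$$
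$$\mathrm{FVR}\Rightarrow\mathrm{BI},\qquad\mathrm{KR}\Rightarrow\mathrm{SVR},\qquad\mathrm{SR}\Rightarrow\mathrm{LLN}.$$

Apart from Theorem A, only two separations need real work. In what follows, a gambler abstains whenever she cannot afford the prescribed bet.

### 4.1 FVR does not imply IVR

The doubling gambler below is that of [3]. A pigeonhole argument replaces their inductive analysis of her opponents.

**Proposition 3.** *A computable integer-valued martingale succeeds on some finitely-valued random sequence.*

**Proof.** Cut the positions into consecutive blocks, where block $k\ge1$ has length $\ell_k=\lfloor\log_2(k+1)\rfloor$. A gambler starts with capital 1. In each block she bets $1,2,4,\dots$ on the bit 1 until she first wins. If every block contains a 1, she enters block $k$ with capital $k\ge2^{\ell_k}-1$, can afford all her bets, and leaves with $k+1$. So it suffices to find a finitely-valued random $X$ with a 1 in every block.

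List the computable finitely-valued martingales as $M_1,M_2,\dots$. Taking integer parts, assume that their values lie in $\mathbb N$. Put
$$v_j(\sigma)=(M_1(\sigma),\dots,M_j(\sigma)),\qquad d_j(\sigma)=v_j(\sigma1)-v_j(\sigma).$$
Writing 1 adds $d_j$ to $v_j$, and writing 0 subtracts it. The function $d_j$ takes only finitely many values, say $r_j$ of them.

In block $k$, use the largest $j\le k$ with $r_j<\ell_k$. This $j$ tends to infinity with $k$. Fill the finitely many blocks that have no such $j$ with ones.

At each position of the block, choose a bit that does not increase $v_j$ in the lexicographic order, with one exception. The first time $d_j$ repeats a value that it had at an earlier position of the block, write the bit opposite to the one written there. Since $r_j<\ell_k$, this does happen. The two *paired* positions carry opposite bits, so the block contains a 1. Their effects on $v_j$ cancel.

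Fix $i$ and consider blocks late enough that $j\ge i$. Each unpaired position either leaves $v_i$ unchanged or decreases it lexicographically. Hence $v_i$ does not increase from one block boundary to the next, and it strictly decreases if any unpaired position changes it.

The lexicographic order well-orders $\mathbb N^i$. So from some block on, $M_i$ has the same value at every block boundary and bets only at the two paired positions. Its wagers are bounded, so it is bounded on $X$. ∎

### 4.2 SR does not imply FVR

This is Wang's theorem [9], which [3] quotes without proof. We include a proof based on the known idea of offering sure bets extremely rarely [9, 6]. It uses two standard facts.

- Every computable martingale $M$ is dominated by an exactly computable rational-valued one. To see this, start with a rational capital of at least $M(\varepsilon)+2$, and approximate $M(\sigma1)-M(\sigma)$ by a rational to within $2^{-|\sigma|}$.
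- *Ville's inequality* [8]: if $S$ is a martingale, $c>0$ and $S(\sigma)\le c$, then the set of $Z$ with $S(\sigma(Z{\upharpoonright}n))>2c$ for some $n$ has measure at most $1/2$.

**Proposition 4** (Wang). *A computable $\{0,1\}$-valued martingale succeeds on some Schnorr random sequence.*

**Proof.** Let $T$ be the set of strings $u$ for which there is no $e$ with $0\le e\le|u|-3$ such that program $e$ computes the first $e+3$ bits of $u$ within $|u|$ steps. This is a decidable tree with no computable infinite path. Its set of infinite paths has measure at least $1-\sum_{e\ge0}2^{-e-3}=3/4$. Call $w$ an *exit* if $w\notin T$ but all its proper prefixes lie in $T$.

The gambler reads bits until they form an exit, bets 1 that the next bit is 1, and then starts afresh. She succeeds on every sequence $X=w_11w_21\cdots$ in which all the $w_k$ are exits. We make such an $X$ Schnorr random.

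List the exactly computable rational-valued martingales as $N_1,N_2,\dots$ and the orders as $f_1,f_2,\dots$. Choose $L_k$ with $f_m(L_k)\ge6^k$ for all $m\le k$. We construct strings $\sigma_k=w_11\cdots w_k1$ and positive rationals $q_k$ such that
$$R_k=\sum_{i\le k}q_iN_i\quad\text{satisfies}\quad R_k(\sigma_{k-1})\le5^k.$$
Start with $\sigma_0=\varepsilon$ and a small enough $q_1$.

Suppose that $\sigma_{k-1}$ and $R_k$ are given. By Ville's inequality, $T$ has a path $Z$ with $R_k(\sigma_{k-1}(Z{\upharpoonright}n))\le2\cdot5^k$ for all $n$. Continue $\sigma_{k-1}$ with the first $L_k$ bits of $Z$, and from then on always take the least bit that does not increase $R_k$. This continuation is computable, so it has a prefix $w_k$ that is an exit, and $|w_k|>L_k$.

Put $\sigma_k=\sigma_{k-1}w_k1$. The last bit at most doubles $R_k$, so $R_k\le4\cdot5^k$ on all strings from $\sigma_{k-1}$ to $\sigma_k$. Choosing $q_{k+1}$ with $q_{k+1}N_{k+1}(\sigma_k)\le5^k$ completes the step.

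Now fix $i$ and $m$. For large $k$ and $|\sigma_k|\le n\le|\sigma_{k+1}|$,
$$N_i(X{\upharpoonright}n)\le4\cdot5^{k+1}/q_i\le6^k\le f_m(n).$$
So $X$ is Schnorr random. ∎

### 4.3 Proof of Theorem B

The remaining arguments are routine, and are standard or adapted from [3].

**Implications.** The chains CR ⇒ IVR ⇒ FVR ⇒ SVR and CR ⇒ SR ⇒ KR are immediate from the martingale definitions.

*FVR ⇒ BI and KR ⇒ BI.* If $X$ is not bi-immune, it has a constant value $b$ on some infinite computable set $C$. Betting 1 on $b$ at the positions in $C$ succeeds on $X$. Also, the sequences equal to $b$ on $C$ form a null $\Pi^0_1$ class.

*KR ⇒ SVR.* A single-valued martingale that abstains once abstains forever. So if a computable one succeeds on $X$, it wagers at least 1 at every position of $X$. The sequences on which it does so form a $\Pi^0_1$ class. This class is null because a nonnegative martingale converges almost surely.

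*SR ⇒ LLN.* If LLN fails, then for some bit $b$ and some rational $q\in(0,1/2)$, the frequency of $b$ exceeds $1/2+q$ infinitely often. Start with capital 1, and multiply it by $1+2q$ on each $b$ and by $1-2q$ on each other bit. The capital exceeds $c^n$ infinitely often, where
$$c=(1+2q)^{1/2+q}(1-2q)^{1/2-q}.$$
By strict convexity of $x\ln x$ we have $c>1$, so $X$ is not Schnorr random.

**Non-implications.** We need four more easy examples.

(a) *KR without LLN.* Closed null sets are nowhere dense, so the Kurtz random sequences are comeager. So are the sequences with infinitely many prefixes in which more than three quarters of the bits are zeros. By Baire's theorem these two sets meet.

(b) *SVR without BI.* Set $X(3n)=1$ for all $n$. Treat the computable single-valued martingales in turn, giving each at least one triple of positions. Choose the two free bits of each triple against the current martingale. While it keeps wagering $a\ge1$, it loses at least $a$ per triple. So it eventually abstains forever, and we pass to the next one.

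(c) *BI without SVR.* For each infinite c.e. set $W$ in turn, append a run of zeros and then a run of ones. Make each run have length at least 3 and cover a position in $W$. The result is bi-immune. A gambler starts with capital 2, first bets 1 on 0, and then always bets 1 that the previous bit repeats. In each run she loses at most once and wins at least twice, so she succeeds.

(d) *LLN without SVR or BI.* Take $0101\cdots$.

The following table collects the separations.

| Property | Does not imply | Reason |
|---|---|---|
| IVR, FVR, SVR, BI | KR, LLN | Theorem 1 and Section 3 |
| FVR | IVR | Proposition 3 |
| SR, KR | FVR | Proposition 4 |
| KR | LLN | (a) |
| SVR | BI | (b) |
| BI | SVR | (c) |
| LLN | SVR, BI | (d) |

Any implication outside the transitive closure in Theorem B, composed with the implications proved above, would contradict an entry of this table. ∎

## References

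1. G. Barmpalias, R. G. Downey and M. McInerney, *Integer valued betting strategies and Turing degrees*, J. Comput. System Sci. 81 (2015). arXiv:1505.05298.
2. G. Bavly and R. Peretz, *How to gamble against all odds*, Games Econom. Behav. 94 (2015). arXiv:1311.2109.
3. L. Bienvenu, F. Stephan and J. Teutsch, *How powerful are integer-valued martingales?*, arXiv:1004.0838 (2010). Journal version: Theory Comput. Syst. 51 (2012).
4. R. G. Downey and D. R. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.
5. A. Nies, *Computability and Randomness*, Oxford University Press, 2009.
6. A. Nies, F. Stephan and S. A. Terwijn, *Randomness, relativization and Turing degrees*, J. Symbolic Logic 70 (2005).
7. R. Peretz, *Effective martingales with restricted wagers*, Inform. and Comput. 245 (2015). arXiv:1301.7465.
8. J. Ville, *Étude critique de la notion de collectif*, Gauthier-Villars, 1939.
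9. Y. Wang, *A separation of two randomness concepts*, Inform. Process. Lett. 69 (1999).
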